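\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathrm{D}}
\newcommand{\Sm}{\mathrm{S}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Z}{\mathbb{Z}}

\title[Short proofs of discrete interpolation inequalities]
{Short proofs of the sharp interpolation inequalities on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the sharp
$l^\infty$--$l^2$--$l^2$ interpolation inequalities on $\Z^d$ due to
Ilyin, Laptev and Zelik, including the extremals and the correction
terms. The one-dimensional case needs no Green's function. The
two-dimensional inequality with a double logarithm, originally
obtained from asymptotic expansions and a computer calculation, is
reduced to $\pi>3$. Uniqueness of the extremal is proved in every
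dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

For a real sequence $u\in l^2(\Z^d)$ let $\D_ju(n)=u(n+e_j)-u(n)$ and
$\|\nabla u\|^2=\sum_{j=1}^d\|\D_ju\|^2$, where $\|\cdot\|$ is the
$l^2$-norm. Our subject is the inequality
\begin{equation}\label{main}
u(0)^2\le \K_d(\theta)\|u\|^{2\theta}\|\nabla u\|^{2(1-\theta)},
\qquad 0\le\theta\le1,
\end{equation}
in which $\K_d(\theta)\le\infty$ denotes the best constant. By
translation invariance, $u(0)^2$ can be replaced by $\sup_nu(n)^2$.
An extremal is a non-zero sequence giving equality, and its uniqueness
is understood up to a constant factor. For $\theta=1$ the constant is
obviously $1$, and the only extremal is the unit mass $\delta$ at the
origin.

We start with a computation that contains almost all of the case
$d=1$. Along with the difference $\D u(n)=u(n+1)-u(n)$, consider the
sum $\Sm u(n)=u(n+1)+u(n)$. Their product $u(n+1)^2-u(n)^2$
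telescopes, so that
\begin{equation}\label{tele}
2u(0)^2=\sum_{n<0}\D u(n)\,\Sm u(n)-\sum_{n\ge0}\D u(n)\,\Sm u(n)
\le\|\D u\|\,\|\Sm u\|.
\end{equation}
By the parallelogram law, this is the same as
\begin{equation}\label{refined}
u(0)^2\le\tfrac12\|\D u\|\sqrt{4\|u\|^2-\|\D u\|^2}.
\end{equation}

The main result of Ilyin, Laptev and Zelik \cite{ILZ} is a complete
description of \eqref{main}. It is stated there one dimension at a
time (Theorems 2.1, 2.2, 3.1--3.3 and 4.1 of the arXiv version), and
we prove all of it below.

For $d=1$ the refined inequality \eqref{refined} is exact for every
value of $\|\D u\|/\|u\|$. The constant in \eqref{main} is finite
precisely for $\theta\ge1/2$, and (with $0^0=1$)
\begin{equation}\label{K1}
\K_1(\theta)=\frac12\Bigl(\frac2\theta\Bigr)^\theta
(2\theta-1)^{\theta-1/2}.
\end{equation}

For $d=2$ the constant is finite precisely for $\theta>0$. If
$0<\theta<1$, then
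\begin{equation}\label{K2}
\K_2(\theta)=\frac{2}{\pi c_\theta}\,\max_{\lambda>0}
\frac{\lambda^\theta}{4+\lambda}K\Bigl(\frac4{4+\lambda}\Bigr),
\qquad c_\theta:=\theta^\theta(1-\theta)^{1-\theta}.
\end{equation}
Here and below $K(k)$ and $E(k)$ are the complete elliptic integrals
of the first and second kind with modulus $k$. At $\theta=0$ there is
a logarithmic substitute with sharp constants:
\begin{equation}\label{loglog}
u(0)^2\le\frac s{2\pi}
\Bigl(\ln\frac1s+\ln\Bigl(1+\ln\frac1s\Bigr)+2\pi\Bigr)\|u\|^2,
\end{equation}
where
$$
s=\frac{\rho(8-\rho)}{16},\qquad \rho=\frac{\|\nabla u\|^2}{\|u\|^2}.
$$
(The formula printed in \cite{ILZ} is the case $\|u\|=1$.)

For $d\ge3$ all $\theta\in[0,1]$ are admissible, and
\begin{equation}\label{Kd0}
\K_d(0)=\int\frac{d\mu(x)}{\omega(x)},\qquad
\omega(x):=4\sum_{j=1}^d\sin^2\frac{x_j}2,
\end{equation}
where $d\mu=(2\pi)^{-d}dx$ on $[-\pi,\pi]^d$.

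Let us compare the two proofs. In \cite{ILZ} inequality
\eqref{refined} is found by computing the Green's function and its
norms on both components of the resolvent set. Here it is the single
line \eqref{tele}, whose equality case also gives the extremals
(\S\ref{S:1D}).

The largest saving is in \eqref{loglog}. The original proof solves a
constrained maximization problem in implicit form, inverts its
asymptotics at $\rho=0$ by means of the Lambert function, expands the
solution again at $\rho=4$, and checks the remaining interval on a
computer. None of these steps is needed in \S\ref{S:2D}. One explicit
choice of the spectral parameter, together with Wallis's bound for the
central binomial coefficient, covers all $\rho$ at once.

For $d\ge2$ and $0<\theta<1$ the inequality and its sharpness follow
together from an interchange of two suprema (\S\ref{S:dD}), with no
identities for the norms of the Green's function. Uniqueness of the
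extremal is equivalent to uniqueness of the maximum point in
\eqref{K2} and in its analogues for $d\ge3$. The latter is taken for
granted in \cite{ILZ}, and we supply a proof.

Several ingredients are borrowed. The telescoping sum was used by
Sahovic \cite{Sah} to prove $u(0)^2\le\|u\|\|\D u\|$, and is recalled
in \cite{ILZ}. Evaluating $\|\Sm u\|$ exactly is the device behind
Mohar's form of the Cheeger inequality \cite{Mohar}. The deduction of
\eqref{K1} from \eqref{refined} is \cite[Remark~2.2]{ILZ}. Inequality
\eqref{CS} and formula \eqref{Kd} below belong to the method of Zelik
and Ilyin \cite{ZI}, on which \cite{ILZ} is based. So does the idea of
obtaining a correction term from a nearly optimal spectral parameter,
which is applied in \cite{ZI} to other inequalities. The interchange
of suprema is the familiar duality between interpolation inequalities
and bounds for the lowest eigenvalue. For the counterpart of
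\eqref{loglog} on the torus, see \cite{BDZ}. The higher order
operators and the applications treated in the last two sections of
\cite{ILZ} are not revisited here.

\section{1D case}\label{S:1D}

\begin{theorem}\label{T:V1}
For every $\rho\in(0,4)$ inequality \eqref{refined} has a unique
extremal with $\|\D u\|^2=\rho\|u\|^2$, namely
\begin{equation}\label{geom}
u(n)=\Bigl(\frac{1-t}{1+t}\Bigr)^{|n|},\qquad
t=\sqrt{\frac\rho{4-\rho}}.
\end{equation}
In particular,
$$
\max\bigl\{u(0)^2:\ \|u\|=1,\ \|\D u\|^2=\rho\bigr\}
=\tfrac12\sqrt{\rho(4-\rho)}.
$$
\end{theorem}

\begin{proof}
If $0\ne u\in l^2(\Z)$, then $\D u\ne0$ and $\Sm u\ne0$, because
$|u|$ is not constant. Hence equality holds in \eqref{tele} if and
only if, for some $t>0$,
$$
\D u(n)=t\,\Sm u(n)\quad(n<0),\qquad
-\D u(n)=t\,\Sm u(n)\quad(n\ge0).
$$
These relations say that each step away from the origin multiplies
$u$ by $(1-t)/(1+t)\in(-1,1)$. Taking norms in them gives
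$t^2=\rho/(4-\rho)$.
\end{proof}

\begin{theorem}\label{T:K1}
The constant $\K_1(\theta)$ is infinite for $\theta<1/2$ and is given
by \eqref{K1} for $1/2\le\theta\le1$. There is no extremal for
$\theta=1/2$. For $\theta>1/2$ the unique extremal is \eqref{geom}
with $t=\sqrt{2\theta-1}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:V1},
$$
\K_1(\theta)=\sup_{0<\rho<4}\tfrac12\rho^{\theta-1/2}(4-\rho)^{1/2}.
$$
The supremum is infinite for $\theta<1/2$. For $\theta=1/2$ it equals
$1$ and is not attained. For $\theta>1/2$ it is attained only at
$\rho=4-2/\theta$, which gives \eqref{K1} and $t^2=2\theta-1$.
\end{proof}

\section{Multidimensional case}\label{S:dD}

Let $B$ be a bounded positive operator on $l^2(\Z^d)$ with bounded
inverse, and let $g=B^{-1}\delta$. The Cauchy--Schwarz inequality for
the scalar product $(B\,\cdot,\cdot)$ gives
\begin{equation}\label{CS}
u(0)^2=(Bg,u)^2\le(Bg,g)(Bu,u)=g(0)\,(Bu,u),
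\end{equation}
with equality exactly for the multiples of $g$.

The operator $-\Delta=\sum_j\D_j^*\D_j$ is the Fourier multiplier
$\omega$. Thus for $B=-\Delta+\lambda$, $\lambda>0$, we have
$(Bu,u)=\|\nabla u\|^2+\lambda\|u\|^2$ and $g=G_\lambda$, where
\begin{equation}\label{G}
G_\lambda(n)=\int\frac{e^{in\cdot x}\,d\mu(x)}{\lambda+\omega(x)}.
\end{equation}
We write $f_d(\lambda)=G_\lambda(0)$.

\begin{theorem}\label{T:Kd}
Let $d\ge2$ and $0<\theta<1$. Then
\begin{equation}\label{Kd}
\K_d(\theta)=c_\theta^{-1}\max_{\lambda>0}\lambda^\theta f_d(\lambda).
\end{equation}
The maximum is attained at exactly one point $\lambda_*$, and
$G_{\lambda_*}$ is the unique extremal in \eqref{main}. For $\theta=0$
the constant is given by \eqref{Kd0}, and it is finite if and only if
$d\ge3$.
\end{theorem}

\begin{proof}
\emph{The constant.} For $u\ne0$ we have
\begin{equation}\label{swap}
\frac{c_\theta\,u(0)^2}{\|u\|^{2\theta}\|\nabla u\|^{2(1-\theta)}}
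=\sup_{\lambda>0}
\frac{\lambda^\theta u(0)^2}{\|\nabla u\|^2+\lambda\|u\|^2},
\end{equation}
the supremum being attained at
$\lambda=\frac\theta{1-\theta}\|\nabla u\|^2/\|u\|^2$. Maximize the
fraction on the right over $u$ first. By \eqref{CS} the result is
$\lambda^\theta f_d(\lambda)$, attained only at the multiples of
$G_\lambda$. Therefore
$c_\theta\K_d(\theta)=\sup_\lambda\lambda^\theta f_d(\lambda)$, and
the extremals are precisely the $G_\lambda$ for which $\lambda$ is a
maximum point.

Identity \eqref{swap} also holds for $\theta=0$, with $c_0=1$. It gives
$\K_d(0)=\sup_\lambda f_d(\lambda)$, which is \eqref{Kd0} by monotone
convergence. Since $\omega(x)\asymp|x|^2$, this integral is finite
exactly when $d\ge3$.

For $0<\theta<1$ a maximum point $\lambda_*$ exists, because
$\lambda^\theta f_d(\lambda)$ tends to zero at both ends of
$(0,\infty)$. Indeed, $f_d(\lambda)\le\lambda^{-1}$ and
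$f_d(\lambda)\le\lambda^{-\theta/2}\int\omega^{\theta/2-1}d\mu$, and
the last integral converges since $2-\theta<d$.

\emph{Uniqueness of $\lambda_*$.} Writing $(\lambda+\omega)^{-1}$ as
$\int_0^\infty e^{-(\lambda+\omega)t}dt$, we obtain
$$
f_d(\lambda)=\int_0^\infty e^{-\lambda t}p(t)^d\,dt,\qquad
p(t):=\frac1\pi\int_0^\pi e^{-tw}dx,\quad w=2-2\cos x.
$$
Here $0<p\le1$ and $|p'|\le4p$. We integrate the identity
$$
2\,\partial_x\bigl(e^{-tw}\sin x\bigr)=\bigl(2-w-tw(4-w)\bigr)e^{-tw}
$$
over $[0,\pi]$ and find that $tp''+(1+4t)p'+2p=0$. Hence the function
$\varphi=-tp'/p$ satisfies
\begin{equation}\label{Ric}
\varphi'=2-4\varphi+\varphi^2/t,\qquad\varphi(0)=0.
\end{equation}
Next, integration by parts gives
\begin{equation}\label{Lap}
\lambda^{1-\theta}\bigl(\lambda^\theta f_d(\lambda)\bigr)'
=\int_0^\infty e^{-\lambda t}\psi(t)\,dt,
\end{equation}
where
$\psi=\theta p^d-(tp^d)'=p^d\,(d\cdot\varphi-1+\theta)$.

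We have $\psi(0)<0$. At any zero of $\psi$ we have
$\varphi=(1-\theta)/d<1/2$, so that $\psi'>0$ there by \eqref{Ric}.
Thus $\psi$ has at most one zero. Since \eqref{Lap} vanishes at
$\lambda_*$, it has exactly one, say $t_0$, and $\psi(t)$ has the sign
of $t-t_0$. For the same reason \eqref{Lap} is equal to
$$
\int_0^\infty
\bigl(e^{(\lambda_*-\lambda)t}-e^{(\lambda_*-\lambda)t_0}\bigr)
e^{-\lambda_*t}\psi(t)\,dt.
$$
For $t\ne t_0$ the integrand has the sign of $\lambda_*-\lambda$.
Hence $\lambda_*$ is the only critical point.
\end{proof}

The last step is the simplest case of the classical rule of signs for
Laplace transforms; see \cite{YT} for related monotonicity rules. As
$p(t)=e^{-2t}I_0(2t)$, equation \eqref{Ric} is a form of the
well-known Riccati equation for the ratio $I_1/I_0$ of modified Bessel
functions; see, for example, \cite{Seg}.

\section{2D case}\label{S:2D}

Let $P=1+\Delta/4$ be the operator of averaging over the four
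neighbours in $\Z^2$. It is self-adjoint and $\|P\|\le1$. For $|k|<1$
we put
$$
R_k=(1-kP)^{-1}\delta=\sum_{j\ge0}k^jP^j\delta.
$$
The number $(P^j\delta,\delta)$ is the probability that the simple
random walk is back at the origin after $j$ steps. Each step changes
$n_1+n_2$ and $n_1-n_2$ by $\pm1$ independently. This gives the
classical values $0$ for odd $j$ and $b_m:=16^{-m}\binom{2m}m^2$ for
$j=2m$. Since $\|R_k\|^2=((1-kP)^{-2}\delta,\delta)$, we get
\begin{equation}\label{FN}
\begin{aligned}
F(k)&:=R_k(0)=\sum_{m\ge0}b_mk^{2m}=\frac2\pi K(k),\\
N(k)&:=\|R_k\|^2=\sum_{m\ge0}(2m+1)b_mk^{2m}
=\frac2\pi\,\frac{E(k)}{1-k^2}.
\end{aligned}
\end{equation}
The last equality in each line comes from the Maclaurin series of $K$
and $E$. It serves only to express the results in the usual notation.

By Wallis's product, $mb_m$ increases to $1/\pi$ and $(2m+1)b_m$
decreases from $1$ to $2/\pi$. In particular,
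$\frac1{\pi(m+1)}\le b_m\le\frac1{\pi m}$. Comparing the series term
by term, we obtain
\begin{equation}\label{bounds}
\frac\ell\pi\le F(k)\le1+\frac\ell\pi,\qquad
\frac2\pi e^\ell\le N(k)\le e^\ell,\qquad
\ell:=\ln\frac1{1-k^2}.
\end{equation}

\begin{theorem}\label{T:K2}
For $0<\theta<1$ the constant $\K_2(\theta)$ is given by \eqref{K2},
and the extremal is unique. Moreover,
$\K_2(\theta)\sim1/(4\pi e\theta)$ as $\theta\to0^+$.
\end{theorem}

\begin{proof}
For $k=4/(4+\lambda)$ we have $-\Delta+\lambda=(4+\lambda)(1-kP)$.
Hence $f_2(\lambda)=F(k)/(4+\lambda)$, and Theorem~\ref{T:Kd} gives
the first assertion. By \eqref{bounds},
$f_2(\lambda)=\frac1{4\pi}\ln\frac1\lambda+O(1)$ on $(0,1]$, while
$\lambda^\theta f_2(\lambda)\le1$ for $\lambda\ge1$. The second
assertion follows, since
$\max_\lambda\lambda^\theta\ln\frac1\lambda=\frac1{e\theta}$ and
$c_\theta\to1$.
\end{proof}

We turn to the logarithmic inequality. Let $\|u\|=1$ and
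$\rho=\|\nabla u\|^2$. Then $0<\rho<8$, because $|u|$ is not constant
and $8-\rho=\sum_j\|u(\cdot+e_j)+u\|^2$. We set
$$
r=(Pu,u)=1-\frac\rho4,\qquad s=1-r^2,\qquad
L=\ln\frac1s,\qquad M=L+\ln(1+L).
$$
This is the same $s$ as in \eqref{loglog}, which now reads
$u(0)^2\le\frac s{2\pi}(M+2\pi)$. Inequality \eqref{CS} with $B=1-kP$
becomes
\begin{equation}\label{CSk}
u(0)^2\le F(k)(1-kr),\qquad|k|<1,
\end{equation}
with equality exactly for $u=\pm u_k$, where $u_k=R_k/\|R_k\|$. Since
$u_k(0)^2=F(k)^2/N(k)$, the number $r(k):=(Pu_k,u_k)$ satisfies
\begin{equation}\label{rk}
1-k\,r(k)=F(k)/N(k).
\end{equation}

\begin{theorem}\label{T:loglog}
Inequality \eqref{loglog} holds for all non-zero $u\in l^2(\Z^2)$,
with equality exactly for the multiples of $\delta$. Its constants are
sharp: if
\begin{equation}\label{abc}
u(0)^2\le\frac s{2\pi}\bigl(\alpha L+\beta\ln(1+L)+\gamma\bigr)
\end{equation}
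whenever $\|u\|=1$, then $\gamma\ge2\pi$ and $\alpha\ge1$, and
$\alpha=1$ implies $\beta\ge1$.
\end{theorem}

\begin{proof}
If $r=0$, the inequality says that $u(0)^2\le1$, and equality means
that $u=\pm\delta$. Let $r\ne0$, so that $L>0$. We choose
$$
a=\frac L{1+L},\qquad k=\frac{r+a/r}{1+a}.
$$
Since $s=e^{-L}\le1/(1+L)=1-a$, we have $0<a\le r^2$. Direct
calculation gives
$$
1-kr=\frac s{1+a},\qquad
1-k^2=\frac{s\,(1-a^2/r^2)}{(1+a)^2}\ge\frac{s\,(1-a)}{(1+a)^2}.
$$
Hence $|k|<1$ and $\ell\le M+2\ln(1+a)\le M+2a$. Also $M\le2L$, and so
$(1-a)M\le2a$. Now \eqref{CSk} and \eqref{bounds} yield
$$
\frac{2\pi}s\,u(0)^2\le\frac{2\pi+2M+4a}{1+a}
\le M+\frac{2\pi+6a}{1+a}<M+2\pi,
$$
because $6<2\pi$. This proves \eqref{loglog} and identifies the case
of equality.

As for sharpness, $u=\delta$ in \eqref{abc} gives $\gamma\ge2\pi$. Now
take $u=u_k$ and let $k\to1$, so that $\ell\to\infty$. By \eqref{rk}
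and \eqref{bounds}, $1-kr\asymp\ell e^{-\ell}$. This differs from
$1-r$ by at most $1-k\le e^{-\ell}$. Therefore
\begin{equation}\label{limit}
r(k)\to1,\qquad s\asymp\ell e^{-\ell},
\end{equation}
whence $L=\ell-\ln\ell+O(1)$ and $M=\ell+O(1)$. Since $2kr\le1+r^2$,
we have $1-kr\ge s/2$, and
$$
u_k(0)^2=F(k)(1-kr)\ge\frac{s\ell}{2\pi}
=\frac s{2\pi}\bigl(L+\ln(1+L)+O(1)\bigr).
$$
As $L\to\infty$, the claims about $\alpha$ and $\beta$ follow.
\end{proof}

The proof did not use the solution of the constrained problem
$$
\mathbb V(\rho)=\sup\bigl\{u(0)^2:\ \|u\|=1,\ \|\nabla u\|^2=\rho\bigr\},
\qquad0<\rho<8,
$$
but we can now read it off. With $k=4/(4+\lambda)$, the following is
\cite[Theorem~3.2]{ILZ}.

\begin{theorem}\label{T:V2}
The function $r(k)$ is an odd increasing bijection of $(-1,1)$ onto
itself. For $\rho=4(1-r(k))$ we have
$$
\mathbb V(\rho)=\mathbb V(8-\rho)=\frac{F(k)^2}{N(k)}
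=\frac{2(1-k^2)K(k)^2}{\pi E(k)},
$$
and the only maximizers for $\mathbb V(\rho)$ are $\pm u_k$.
\end{theorem}

\begin{proof}
The function $r(k)$ is continuous, and it is odd by \eqref{rk}. By
\eqref{limit} it takes every value in $(-1,1)$. Among the unit vectors
with $(Pu,u)=r(k)$, the only maximizers of $u(0)^2$ are $\pm u_k$, by
\eqref{CSk}. This gives the formula for $\mathbb V$, which is even
in~$k$. It also shows that $r(k)=r(k')$ implies $u_{k'}=\pm u_k$. In
that case $(1-kP)u_k$ and $(1-k'P)u_k$ are multiples of $\delta$. If
$k\ne k'$, then so are $u_k$ and $Pu_k$, which is impossible. Thus $r$
is injective, and by \eqref{limit} it is increasing.
\end{proof}

\section{3D case and higher dimensions}\label{S:3D}

For $d\ge3$ the constants have been found in Theorem~\ref{T:Kd}. It
remains to describe the extremal for $\theta=0$. Let $l_0^\infty$ be
the space of sequences tending to zero at infinity, and define $G_0$
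by \eqref{G} with $\lambda=0$.

\begin{theorem}\label{T:3D}
Let $d\ge3$. The inequality $u(0)^2\le\K_d(0)\|\nabla u\|^2$ holds for
all $u\in l_0^\infty(\Z^d)$ with $\|\nabla u\|<\infty$. In this class
its unique extremal is $G_0$, which belongs to $l^2(\Z^d)$ if and only
if $d\ge5$.
\end{theorem}

\begin{proof}
Since $1/\omega$ is integrable, $G_0\in l_0^\infty$ by the
Riemann--Lebesgue lemma, and $-\Delta G_0=\delta$. By Parseval's
identity, $\|\nabla G_0\|^2=\int\omega^{-1}d\mu=\K_d(0)$. Likewise
$\|G_0\|^2=\int\omega^{-2}d\mu$, which is finite exactly for $d\ge5$.

For finitely supported $u$, summation by parts gives
$$
u(0)=(\nabla G_0,\nabla u).
$$
For general $u$ we apply this to the finitely supported sequences
$v_\varepsilon=\operatorname{sign}(u)(|u|-\varepsilon)_+$ and let
$\varepsilon\to0$. Since $|\D_jv_\varepsilon|\le|\D_ju|$, the identity
persists by dominated convergence. The Cauchy--Schwarz inequality now
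gives the required bound. Equality holds exactly when
$\nabla(u-cG_0)=0$ for some $c$. As $u-cG_0\in l_0^\infty$, this means
that $u=cG_0$.
\end{proof}

Finally, we write out the constants for $d=3$. Integrating in
\eqref{G} over two of the three variables, and using the formula for
$f_2$, we get for $\lambda\ge0$
$$
f_3(\lambda)=\frac1\pi\int_0^\pi f_2\bigl(\lambda+4\sin^2\tfrac x2\bigr)dx
=\frac1{2\pi^2}\int_0^\pi\kappa K(\kappa)\,dx,
$$
where $\kappa=(1+\frac\lambda4+\sin^2\frac x2)^{-1}$. Together with
\eqref{Kd} and $\K_3(0)=f_3(0)$, this gives the expressions in
\cite[Theorem~4.1]{ILZ}. By \eqref{Kd0}, $2\K_3(0)$ is Watson's
integral for the simple cubic lattice. Its classical evaluation, which
we quote from \cite{LS} as is done in \cite{ILZ}, gives
$$
\begin{aligned}
\K_3(0)&=\frac1{2\pi^3}\int_{[0,\pi]^3}
\frac{dx}{3-\cos x_1-\cos x_2-\cos x_3}\\
&=\frac{\sqrt6}{192\pi^3}\,
\Gamma(\tfrac1{24})\Gamma(\tfrac5{24})
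\Gamma(\tfrac7{24})\Gamma(\tfrac{11}{24})=0.2527\dots.
\end{aligned}
$$

\begin{thebibliography}{9}

\bibitem{BDZ}
M.~Bartuccelli, J.~Deane and S.~Zelik,
\emph{Asymptotic expansions and extremals for the critical Sobolev and
Gagliardo--Nirenberg inequalities on a torus}, arXiv:1012.2061.

\bibitem{LS}
J.~M.~Borwein, M.~L.~Glasser, R.~C.~McPhedran, J.~G.~Wan and
I.~J.~Zucker, \emph{Lattice Sums Then and Now}, Cambridge University
Press, 2013.

\bibitem{ILZ}
A.~Ilyin, A.~Laptev and S.~Zelik,
\emph{Sharp interpolation inequalities for discrete operators and
applications}, Bull. Math. Sci. \textbf{5} (2015), 19--57;
arXiv:1407.0675.

\bibitem{Mohar}
B.~Mohar, \emph{Isoperimetric numbers of graphs},
J. Combin. Theory Ser.~B \textbf{47} (1989), 274--291.

\bibitem{Sah}
A.~Sahovic, \emph{New constants in discrete Lieb--Thirring
inequalities for Jacobi matrices}, arXiv:1312.1907.

\bibitem{Seg}
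J.~Segura, \emph{Monotonicity properties for ratios and products of
modified Bessel functions and sharp trigonometric bounds},
arXiv:2105.02524.

\bibitem{YT}
Z.-H.~Yang and J.-F.~Tian, \emph{The monotonicity rules for the ratio
of two Laplace transforms with applications}, arXiv:1803.02513.

\bibitem{ZI}
S.~V.~Zelik and A.~A.~Ilyin, \emph{Green's function asymptotics and
sharp interpolation inequalities}, Russian Math. Surveys \textbf{69}
(2014), 209--260; arXiv:1303.0957.

\end{thebibliography}

\end{document}
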